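\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rk}[theo]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Exp}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\tPs}{\widetilde{\Ps}}
\newcommand{\bPs}{\overline{\Ps}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tPP}{\widetilde{\mathbb{P}}}
\newcommand{\bPP}{\overline{\mathbb{P}}}
\newcommand{\Fr}{\mathscr{F}}
\newcommand{\bFr}{\overline{\mathscr{F}}}
\newcommand{\En}{\mathscr{W}}
\newcommand{\Ent}{\mathscr{S}}
\newcommand{\Rel}{\mathscr{R}}
\newcommand{\Jr}{\mathscr{J}}
\newcommand{\Us}{\mathcal{U}}
\newcommand{\Xs}{\mathcal{X}}
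\newcommand{\Tc}{\mathrm{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\tbx}{\widetilde{\mathbf{x}}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Mdn}{M_{d,n}}
\newcommand{\Rdn}{(\R^d)^n}

\title[Large deviations with translation invariance: a direct proof]{A direct proof of the equilibrium large deviation principles for translation invariant mean-field systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Reygner proved two large deviation principles for the empirical measure of a mean-field Gibbs system with a translation invariant energy: one in Wasserstein spaces of centered measures, the other in the space of measures modulo translations. We give a short proof of both. It involves no approximating particle system, and uses neither Sanov's Theorem nor Varadhan's Lemma. The upper bound comes from dominating the Gibbs weight by finitely many product densities, and the lower bound from the law of large numbers. The subhomogeneity assumption of the original statements turns out to be unnecessary.
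\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is a system of $n$ particles in $\R^d$ whose energy depends only on the empirical measure, and does not change when all particles are shifted by the same vector. McKean-Vlasov systems with no confinement and rank-based diffusions are the standard examples. The Gibbs weight of such a system has infinite mass, and it becomes a probability density only once the centre of mass has been fixed.

In the presence of a confining potential, it has long been known that the large deviations of the empirical measure are described by the free energy. We refer to L\'eonard~\cite{Leo87} for an early result, and to Dupuis, Laschos and Ramanan~\cite{DLR20}, Berman~\cite{Ber18}, Garc\'ia-Zelada~\cite{GZ19} and Liu and Wu~\cite{LW20} for singular or general energies. These works concern Gibbs measures on a product space, whereas fixing the centre of mass produces a measure carried by a proper subspace of $\Rdn$.

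The translation invariant case was settled by Reygner~\cite[Theorems~2.14 and~2.16]{Rey18}, whose proof is the only one that we know. It has three stages:
\begin{enumerate}[label=(\alph*)]
  \item a potential $\eta|x|^\ell$ is added, and a large deviation principle for the confined system is derived from Sanov's Theorem, in its weak and Wasserstein~\cite{WWW10} forms, through a Laplace principle;
  \item this principle is contracted, and the centered confined system is compared with the original one by means of H\"older's inequality and an exponential moment estimate, which rests on a subhomogeneity assumption;
  \item the parameter $\eta$ is sent to $0$, in the estimates and in the rate functions.
\end{enumerate}
Compactness of the level sets is established separately, from weak compactness in $L^1$ and the metrisability of the space of orbits.

We prove the same theorems without any of these stages, and without subhomogeneity. Two observations are enough. First, letting the centre of mass range over the unit ball, instead of fixing it, leaves the law of the centered system exactly as it is, and brings back the Lebesgue measure of $\Rdn$. Second, the entropy can be written as a supremum of linear functionals, given by potentials that grow only like $\sqrt{|x|}$. Such potentials are negligible with respect to the energy, so that there is no need to make them small. The upper bound then reduces to the extraction of a finite subcover.

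The tools themselves are classical. The covering argument is that of the upper bound in Cram\'er's Theorem, see~\cite[Theorem~4.5.3]{DZ10}. The lower bound is the usual change of measure, which appears in almost the same form for confined systems in~\cite[Section~3.1]{LW20}. Working with unnormalised Gibbs measures is also standard~\cite{GZ19,LW20}. From~\cite{Rey18} we borrow the setting, the orthogonal splitting of the centre of mass, the idea of controlling the entropy from below by the energy, and a tightness argument which is pointed out where it occurs. No result of~\cite{Rey18} is used in the proof.

\subsection*{Outline of the article} Section~\ref{s:main} contains the assumptions, the two theorems and the list of textbook facts on which we rely. The theorems are proved together in Section~\ref{s:proof}. Section~\ref{s:appl} shows what the removal of subhomogeneity brings for McKean-Vlasov systems.

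\section{Notations and main results}\label{s:main}

\subsection{Spaces of probability measures} The set $\Ps(\R^d)$ of Borel probability measures on $\R^d$ carries the weak topology. For $p \geq 1$, the set $\Ps_p(\R^d)$ of those with a finite moment of order $p$ carries the Wasserstein distance $\mathrm{W}_p$, and $\tPs_p(\R^d)$ is its subspace of measures with mean zero. We write $\tau_y\mu$ for the image of $\mu$ under $x \mapsto x+y$, and for $\mu \in \Ps_1(\R^d)$ we set
\begin{equation*}
  \xi[\mu] := \int x\,\dd\mu(x), \qquad \Tc\mu := \tau_{-\xi[\mu]}\mu.
\end{equation*}
Since $|\xi[\mu]-\xi[\nu]| \leq \mathrm{W}_p(\mu,\nu)$, the map $\Tc : \Ps_p(\R^d) \to \tPs_p(\R^d)$ is $2$-Lipschitz.

Let $\bPs(\R^d)$ be the set of orbits $\rho(\mu) := \{\tau_y\mu : y \in \R^d\}$, with the quotient topology: a subset is open, or closed, exactly when its preimage under $\rho$ is so in $\Ps(\R^d)$.

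\subsection{Energy functional and Gibbs measure} We fix $\sigma^2>0$, put $\beta := 2/\sigma^2$, and consider a functional $\En : \Ps(\R^d) \to [0,+\infty]$. For $n \geq 2$ and $\bx = (x_1,\ldots,x_n) \in \Rdn$, let
\begin{equation*}
  \pi_n(\bx) := \frac1n\sum_{i=1}^n\delta_{x_i}, \qquad W_n(\bx) := \En[\pi_n(\bx)].
\end{equation*}
The following assumptions keep the names that they have in~\cite{Rey18}.
\begin{itemize}[leftmargin=3.5em]
  \item[(TI)] $\En[\tau_y\mu]=\En[\mu]$ for every $\mu \in \Ps(\R^d)$ and $y \in \R^d$.
  \item[($\sigma$F)] $\En$ is finite at every compactly supported measure.
  \item[(LSC)] $\En$ is weakly lower semicontinuous.
  \item[(GC)] For some $\ell \geq 1$ and $\kappa_\ell>0$, $\En$ is infinite outside $\Ps_\ell(\R^d)$, and $\En[\mu] \geq \kappa_\ell\int|x|^\ell\dd\mu(x)$ on $\tPs_\ell(\R^d)$.
  \item[(CC)] $\int W_n\,\dd\mu^{\otimes n} \to \En[\mu]$ as $n \to +\infty$, for every $\mu \in \Ps(\R^d)$.
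\end{itemize}

Let $\dd\tbx$ be the Lebesgue measure on $\Mdn := \{\bx \in \Rdn : x_1+\cdots+x_n=0\}$. On this subspace, $e^{-\beta nW_n}$ is measurable by (LSC), positive by ($\sigma$F), and at most $\exp(-\beta\kappa_\ell\sum_i|x_i|^\ell)$ by (GC). Hence
\begin{equation*}
  \dd\tP_n(\tbx) := \frac{1}{\widetilde{Z}_n}e^{-\beta nW_n(\tbx)}\dd\tbx, \qquad \widetilde{Z}_n := \int_{\Mdn}e^{-\beta nW_n(\tbx)}\dd\tbx \in (0,+\infty),
\end{equation*}
defines a probability measure on $\Mdn$. The laws of the empirical measure and of its orbit are
\begin{equation*}
  \tPP_n := \tP_n\circ\pi_n^{-1}, \qquad \bPP_n := \tP_n\circ(\rho\circ\pi_n)^{-1}.
\end{equation*}

\subsection{Free energy and large deviations} If $\mu \in \Ps_1(\R^d)$ has a density $f$, its entropy is $\Ent[\mu] := \int f\log f\,\dd x$. The negative part of $f\log f$ is then integrable, as will be recalled in the proof of Lemma~\ref{lem:dual}. In all other cases, $\Ent[\mu] := +\infty$. The free energy and its infimum are
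\begin{equation*}
  \Fr := \Ent+\beta\En, \qquad \Fr_\star := \inf_{\mu \in \Ps(\R^d)}\Fr[\mu].
\end{equation*}
Being translation invariant, $\Fr$ induces a functional $\bFr$ on $\bPs(\R^d)$. We shall see in Lemma~\ref{lem:good} that $\Fr_\star$ is finite.

Large deviation principles are understood at speed $n$. A good rate function is a $[0,+\infty]$-valued function whose level sets are closed and compact.

\begin{theo}[LDP in Wasserstein spaces]\label{theo:Wass}
  Assume {\upshape (TI), ($\sigma$F), (LSC), (GC)} and {\upshape (CC)}, with $\ell>1$. For every $p \in [1,\ell)$, the large deviation principle holds for $(\tPP_n)_{n \geq 2}$ on $\tPs_p(\R^d)$, with good rate function $\Fr-\Fr_\star$.
\end{theo}

\begin{theo}[LDP in the quotient space]\label{theo:quot}
  Assume {\upshape (TI), ($\sigma$F), (LSC), (GC)} and {\upshape (CC)}, with any $\ell \geq 1$. The large deviation principle holds for $(\bPP_n)_{n \geq 2}$ on $\bPs(\R^d)$, with good rate function $\bFr-\Fr_\star$.
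\end{theo}

\begin{rk}[On subhomogeneity]
  Theorems~2.14 and~2.16 of~\cite{Rey18} have the same conclusions, under the additional assumption that $W_n(t\bx) \leq tW_n(\bx)$ for all $t \in (0,1)$ and $\bx \in \Rdn$.
\end{rk}

\subsection{Ingredients of the proof} Besides the Prohorov and Portmanteau Theorems~\cite{Bil99} and the strong law of large numbers, we use three facts.
\begin{enumerate}[label=(\roman*)]
  \item A sequence converges in $\Ps_p(\R^d)$ if and only if it converges weakly and its moments of order $p$ converge to that of the limit~\cite[Definition~6.8 and Theorem~6.9]{Vil09}.
  \item The empirical measures of independent variables with law $\mu$ converge weakly to $\mu$, almost surely~\cite[Theorem~11.4.1]{Dud02}.
  \item The relative entropy $\Rel[\mu|\nu]$, equal to $\int\frac{\dd\mu}{\dd\nu}\log\frac{\dd\mu}{\dd\nu}\,\dd\nu$ if $\mu \ll \nu$ and to $+\infty$ otherwise, is given by the Donsker-Varadhan formula~\cite[Lemma~1.4.3(a)]{DE97}
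  \begin{equation}\label{eq:DV}
    \Rel[\mu|\nu] = \sup_{g \in C_b(\R^d)}\left\{\int g\,\dd\mu-\log\int e^g\,\dd\nu\right\},
  \end{equation}
  where $C_b(\R^d)$ is the space of bounded continuous functions.
\end{enumerate}

\section{Proof of Theorems~\ref{theo:Wass} and~\ref{theo:quot}}\label{s:proof}

To treat both theorems at once, we set
\begin{equation*}
  (\Xs,\Phi,\Jr) := \begin{cases}
    (\tPs_p(\R^d),\Tc,\Fr) & \text{for Theorem~\ref{theo:Wass},}\\
    (\bPs(\R^d),\rho,\bFr) & \text{for Theorem~\ref{theo:quot}.}
  \end{cases}
\end{equation*}
In either case, $\Phi : \Ps_\ell(\R^d) \to \Xs$ is translation invariant, $\Jr\circ\Phi=\Fr$, and the law to be studied is $\mathbb{P}_n := \tP_n\circ(\Phi\circ\pi_n)^{-1}$. By (GC), every point of $\Xs$ at which $\Jr$ is finite is the image under $\Phi$ of a measure in $\tPs_\ell(\R^d)$. In particular, $\inf_\Xs\Jr=\Fr_\star$.

\subsection{Moment balls} For $R>0$, let
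\begin{equation*}
  m[\mu] := \int|x|^\ell\dd\mu(x), \qquad K_R := \{\mu \in \Ps(\R^d) : m[\mu] \leq R\}.
\end{equation*}
The set $K_R$ is always equipped with the \emph{weak} topology.

\begin{lem}[Continuity on moment balls]\label{lem:balls}
  The set $K_R$ is compact. The map $\Phi$ is continuous on $K_R$, and so is $\mu \mapsto \int h\,\dd\mu$ for any continuous $h : \R^d \to \R$ such that $h(x)=o(|x|^\ell)$ at infinity.
\end{lem}
\begin{proof}
  The set $K_R$ is tight by Markov's inequality and closed by the Portmanteau Theorem, hence compact. Let $h_k$ be the truncation of $h$ to $[-k,k]$. Given $\epsilon>0$, for large $k$ we have $|h-h_k| \leq \epsilon|x|^\ell$ on $\R^d$. Thus $\int h\,\dd\mu$ is the uniform limit on $K_R$ of the continuous functionals $\int h_k\,\dd\mu$.

  The map $\rho$ is continuous by definition. If $p<\ell$, the choice $h(x)=|x|^p$ shows that weak convergence in $K_R$ implies convergence in $\Ps_p(\R^d)$, where $\Tc$ is continuous.
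\end{proof}

Since $\pi_n$ is continuous and sends each bounded set into some $K_R$, the map $\Phi\circ\pi_n$ is continuous. All the events below are therefore measurable.

\subsection{Releasing the centre of mass} Define the slab
\begin{equation*}
  \Sigma_n := \left\{\bx \in \Rdn : |\xi[\pi_n(\bx)]| \leq 1\right\}
\end{equation*}
and, for Borel sets $B \subset \Xs$,
\begin{equation*}
  \Lambda_n(B) := \int_{\Sigma_n}\ind{\Phi(\pi_n(\bx)) \in B}\,e^{-\beta nW_n(\bx)}\dd\bx,
\end{equation*}
where $\dd\bx$ is the Lebesgue measure of $\Rdn$. Write $\bx=\tbx+(\zeta,\ldots,\zeta)$ with $\tbx \in \Mdn$ and $\zeta \in \R^d$. This linear change of variables has a constant Jacobian, the slab becomes $\{|\zeta| \leq 1\}$, and the integrand does not depend on $\zeta$. So $\Lambda_n$ is a positive and finite multiple of $\mathbb{P}_n$, that is,
\begin{equation}\label{eq:slab}
  \mathbb{P}_n(B) = \frac{\Lambda_n(B)}{\Lambda_n(\Xs)}.
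\end{equation}

\subsection{Rate functions} Let $U_0(x) := \sqrt{|x|}+\log z$, where $z := \int e^{-\sqrt{|x|}}\dd x$, and
\begin{equation*}
  \Us := \left\{U : \R^d \to \R \ : \ U-U_0 \in C_b(\R^d), \ \int e^{-U}\dd x=1\right\}.
\end{equation*}
Note that $U_0 \in \Us$. For $U \in \Us$ and $\mu \in \Ps_\ell(\R^d)$, put
\begin{equation*}
  \Fr_U[\mu] := \beta\En[\mu]-\int U\,\dd\mu \in (-\infty,+\infty].
\end{equation*}

\begin{lem}[Dual form of the free energy]\label{lem:dual}
  The functionals $\Fr_U$ have the following properties.
  \begin{enumerate}[label=\upshape(\roman*)]
    \item $\Fr=\sup_{U \in \Us}\Fr_U$ on $\Ps_\ell(\R^d)$.
    \item Each $\Fr_U$, and hence $\Fr$, is lower semicontinuous on each $K_R$.
    \item For every $c \in \R$, there is $R(c)>0$ such that any $\mu \in \Ps_\ell(\R^d)$ with $|\xi[\mu]| \leq 1$ and $\Fr_{U_0}[\mu] \leq c$ belongs to $K_{R(c)}$.
  \end{enumerate}
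\end{lem}
\begin{proof}
  (i) Let $\nu$ have density $e^{-U_0}$, and let $\mu \in \Ps_1(\R^d)$. Then
  \begin{equation*}
    \Ent[\mu]=\Rel[\mu|\nu]-\int U_0\,\dd\mu.
  \end{equation*}
  Indeed, both sides are infinite if $\mu$ has no density. If it has a density $f$, we integrate $f\log f=f\log(fe^{U_0})-fU_0$, in which the first term on the right is at least $-e^{-1-U_0}$ and the second is integrable. As $g$ runs through $C_b(\R^d)$, the function $U=U_0-g+\log\int e^g\dd\nu$ runs through $\Us$. Hence~\eqref{eq:DV} reads $\Ent[\mu]=\sup_{U \in \Us}\{-\int U\,\dd\mu\}$, and it remains to add $\beta\En[\mu]$.

  (ii) Since $U(x)=o(|x|^\ell)$, this follows from (LSC) and Lemma~\ref{lem:balls}.

  (iii) If $|\xi[\mu]| \leq 1$, then convexity, (GC) and (TI) give
  \begin{equation*}
    m[\mu] \leq 2^{\ell-1}(m[\Tc\mu]+1) \leq 2^{\ell-1}(\En[\mu]/\kappa_\ell+1).
  \end{equation*}
  Together with Jensen's inequality, this yields
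  \begin{equation}\label{eq:coercive}
    \Fr_{U_0}[\mu] \geq \psi(m[\mu]), \qquad \psi(t) := \beta\kappa_\ell(2^{1-\ell}t-1)-t^{1/(2\ell)}-\log z,
  \end{equation}
  and $\psi(t) \to +\infty$ as $t \to +\infty$.
\end{proof}

\begin{lem}[Level sets]\label{lem:good}
  The number $\Fr_\star$ is finite, and $\Jr-\Fr_\star$ is a good rate function on $\Xs$.
\end{lem}
\begin{proof}
  By ($\sigma$F), the uniform law on a cube has finite free energy. By~\eqref{eq:coercive}, $\Fr[\mu]=\Fr[\Tc\mu] \geq \inf\psi>-\infty$ on $\Ps_\ell(\R^d)$. So $\Fr_\star$ is finite.

  Let $a \in \R$. By Lemma~\ref{lem:dual}, the set $L := \{\mu \in K_{R(a)} : \Fr[\mu] \leq a\}$ is compact, and contains every centered measure with free energy at most $a$. Therefore $\{\Jr \leq a\}=\Phi(L)$, which is compact by Lemma~\ref{lem:balls}. In the metric space $\tPs_p(\R^d)$, it is then closed as well.

  For $\Xs=\bPs(\R^d)$, closedness means that $\{\Fr \leq a\}$ is weakly closed, and we adapt an argument from~\cite[Appendix~A]{Rey18}. Let $\mu_k \to \mu$ weakly, with $\Fr[\mu_k] \leq a$, so that $\Tc\mu_k \in L$. Both $(\mu_k)$ and $(\Tc\mu_k)$ are tight. Hence there is $r$ such that, for all $k$, the balls of radius $r$ around $0$ and around $\xi[\mu_k]$ each have $\mu_k$-mass greater than $1/2$. These balls meet, so $|\xi[\mu_k]| \leq 2r$. Thus all the $\mu_k$, and their limit, lie in a single $K_R$, and Lemma~\ref{lem:dual}(ii) gives $\Fr[\mu] \leq a$.
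\end{proof}

\subsection{Large deviation upper and lower bounds}

\begin{lem}[Upper bound]\label{lem:ub}
  Let $C \subset \Xs$ be closed, and let $c<\inf_C\Jr$ be a real number. There is an integer $N$ such that $\Lambda_n(C) \leq (N+1)e^{-nc}$ for all $n \geq 2$.
\end{lem}
\begin{proof}
  The set $K := K_{R(c)}\cap\Phi^{-1}(C)$ is compact by Lemma~\ref{lem:balls}, and $\Fr>c$ on $K$. By Lemma~\ref{lem:dual}(i) and~(ii), the sets $\{\mu \in K : \Fr_U[\mu]>c\}$, $U \in \Us$, form an open cover of $K$. Let $U_1,\ldots,U_N$ index a finite subcover.

  Take $\bx \in \Sigma_n$ with $\Phi(\pi_n(\bx)) \in C$. If $\pi_n(\bx) \in K$, then $\Fr_{U_j}[\pi_n(\bx)]>c$ for some $j \in \{1,\ldots,N\}$. If not, then $\pi_n(\bx) \notin K_{R(c)}$, and the same inequality holds with $j=0$ by Lemma~\ref{lem:dual}(iii). This inequality says that $\beta nW_n(\bx)>nc+\sum_iU_j(x_i)$, so in both cases
  \begin{equation*}
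    e^{-\beta nW_n(\bx)} \leq e^{-nc}\sum_{j=0}^N\prod_{i=1}^ne^{-U_j(x_i)}.
  \end{equation*}
  Each product is a probability density on $\Rdn$, and the claim follows by integration.
\end{proof}

\begin{lem}[Lower bound]\label{lem:lb}
  For every open set $O \subset \Xs$,
  \begin{equation*}
    \liminf_{n \to +\infty}\frac1n\log\Lambda_n(O) \geq -\inf_O\Jr.
  \end{equation*}
\end{lem}
\begin{proof}
  It suffices to bound the left-hand side from below by $-\Fr[\mu]$, for every $\mu \in \tPs_\ell(\R^d)$ such that $\Phi(\mu) \in O$ and $\Fr[\mu]<+\infty$. Such a measure has a density $f$ with $\log f \in L^1(\mu)$, and $\En[\mu]<+\infty$. Let $Y_1,Y_2,\ldots$ be independent with law $\mu$, write $\bY_n := (Y_1,\ldots,Y_n)$, and fix $\epsilon>0$.

  Almost surely, $\pi_n(\bY_n)$ converges weakly to $\mu$ and eventually lies in $K_{m[\mu]+1}$, so that $\Phi(\pi_n(\bY_n)) \to \Phi(\mu)$ by Lemma~\ref{lem:balls}. Applying the law of large numbers also to $Y_i$ and to $\log f(Y_i)$, we see that the event
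  \begin{equation*}
    E_n := \left\{\bY_n \in \Sigma_n, \ \ \Phi(\pi_n(\bY_n)) \in O, \ \ \frac1n\sum_{i=1}^n\log f(Y_i) \leq \Ent[\mu]+\epsilon\right\}
  \end{equation*}
  has probability tending to $1$. Since $W_n \geq 0$, Markov's inequality and (CC) show that the event $G_n := \{W_n(\bY_n) \leq \En[\mu]+\epsilon\}$ satisfies
  \begin{equation*}
    \liminf_{n \to +\infty}\Pr(G_n) \geq 1-\frac{\En[\mu]}{\En[\mu]+\epsilon}>0.
  \end{equation*}
  Hence $\liminf_n\Pr(E_n\cap G_n)>0$. Restricting the integral that defines $\Lambda_n(O)$ to the set where $\prod_if(x_i)>0$, we get
  \begin{equation*}
    \Lambda_n(O) \geq \Exp\left[\mathbf{1}_{E_n\cap G_n}\frac{e^{-\beta nW_n(\bY_n)}}{\prod_{i=1}^nf(Y_i)}\right] \geq \Pr(E_n\cap G_n)\,e^{-n(\Fr[\mu]+(1+\beta)\epsilon)}.
  \end{equation*}
  We conclude by letting $n \to +\infty$, and then $\epsilon \downarrow 0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{theo:Wass} and~\ref{theo:quot}]
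  Lemmas~\ref{lem:ub} and~\ref{lem:lb} with $C=O=\Xs$ give $\frac1n\log\Lambda_n(\Xs) \to -\Fr_\star$. By~\eqref{eq:slab}, the same lemmas then yield, for closed $C$ and open $O$,
  \begin{align*}
    \limsup_{n \to +\infty}\frac1n\log\mathbb{P}_n(C) &\leq -\inf_C(\Jr-\Fr_\star),\\
    \liminf_{n \to +\infty}\frac1n\log\mathbb{P}_n(O) &\geq -\inf_O(\Jr-\Fr_\star).
  \end{align*}
  The rate function is good by Lemma~\ref{lem:good}.
\end{proof}

\section{Application to McKean-Vlasov models}\label{s:appl}

For pair interactions, \cite[Corollary~2.18]{Rey18} requires the potential to be the sum of a subhomogeneous part and a term of lower order. The latter is handled there by a second exponential moment estimate and the Laplace-Varadhan Lemma. Both the decomposition and this extra step can now be skipped.

\begin{cor}[LDP for pair interactions]
  Let $W : \R^d \to [0,+\infty)$ be even, lower semicontinuous and locally bounded. Suppose that $W(x) \geq a|x|^\ell-b$ on $\R^d$, for some $a>0$, $b \geq 0$ and $\ell \geq 1$, and let
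  \begin{equation*}
    \En[\mu] := \frac12\iint W(x-y)\,\dd\mu(x)\dd\mu(y).
  \end{equation*}
  Then the conclusion of Theorem~\ref{theo:quot} holds, and so does that of Theorem~\ref{theo:Wass} if $\ell>1$.
\end{cor}
\begin{proof}
  Adding a constant to $W$ changes neither $\tP_n$ nor $\Fr-\Fr_\star$, so we may take $b=0$. The assumptions are then checked as in~\cite[Lemma~5.1]{Rey18}. Assumptions (TI) and ($\sigma$F) are clear, and (LSC) follows from the Portmanteau Theorem applied to $\mu\otimes\mu$. If $\En[\mu]$ is finite, then $\int|x-y|^\ell\dd\mu(x)$ is finite for some $y$, so $\mu \in \Ps_\ell(\R^d)$. If $\mu$ is centered, Jensen's inequality gives $\int|x-y|^\ell\dd\mu(y) \geq |x|^\ell$. Thus (GC) holds with $\kappa_\ell=a/2$. Finally, (CC) results from
  \begin{equation*}
    \int W_n\,\dd\mu^{\otimes n}=\frac{n-1}{n}\En[\mu]+\frac{W(0)}{2n}. \qedhere
  \end{equation*}
\end{proof}

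This covers, for instance, $W(x)=|x|^2(2+\sin|x|)$. No correction of order $o(|x|^2)$ makes this potential subhomogeneous, because $r(2+\sin r)+o(r)$ cannot be a nondecreasing function of $r$.

\end{document}
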